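# Calderón–Zygmund inequalities on manifolds with bounded Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inequality $\|\nabla^2u\|_p\le C(\|\Delta u\|_p+\|u\|_p)$ on complete manifolds with bounded Ricci curvature, with no assumption on the injectivity radius. If the volumes of unit balls are bounded below, we prove it for $1<p<4$ in every dimension, and for all $1<p<\infty$ in dimension four. The latter statement is false in every higher dimension. Without the volume bound, the inequality can fail for every $p>2$, even on a Ricci-flat four-manifold. We also show that bounded Ricci curvature does not imply the density of $C_c^\infty$ in $W^{2,p}$. This answers a question of Honda, Mari, Rimoldi and Veronelli.

## 1. Introduction

Manifolds are smooth, connected, complete and without boundary, and $1<p<\infty$. We say that $M^n$ satisfies CZ($p$) if
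$$\|\nabla^2u\|_p\le C\big(\|\Delta u\|_p+\|u\|_p\big)\qquad\text{for all }u\in C_c^\infty(M).$$
Let $W_0^{2,p}$ be the closure of $C_c^\infty$ in $W^{2,p}$. See [Pi] for a survey.

### Previous results

- For $p\le2$, a lower Ricci bound implies CZ($p$) (Cao–Cheng–Thalmaier [CCT]) and $W_0^{2,p}=W^{2,p}$ (Honda–Mari–Rimoldi–Veronelli [HMRV]).
- For $p>2$, both can fail under a lower sectional curvature bound (De Philippis–Núñez-Zimbrón [DN], Marini–Veronelli [MV], and [HMRV]). These examples come from smoothing cone points, and their Ricci curvature is unbounded above.
- CZ($p$) holds for all $p$ if the Ricci curvature is bounded and the injectivity radius is positive (Güneysu–Pigola [GP1]). Marini–Meda–Pigola–Veronelli [MMPV] removed the upper Ricci bound. Honda–Zhang [HZ] treat synthetic bounds.
- CZ($p$) holds for all $p$ if the full curvature tensor is bounded (Han–Wang [HW]; see also [Pi, CCT]). This covers bounded Ricci curvature when $n\le3$.
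- On noncollapsed manifolds with bounded Ricci curvature, Cheeger–Naber [CN, §7] obtained local $L^q$ Hessian bounds, $q<4$, when $u$ and $\Delta u$ are *bounded*.

To our knowledge, the case of a two-sided Ricci bound with $n\ge4$ was open for every $p>2$, with or without a lower volume bound. For the density problem, [HMRV, §1] asks: "If $|\mathrm{Ric}|\lesssim1$, is a decay assumption on the injectivity radius necessary?"

### New results

Let $r_h$ be the $C^1$ harmonic radius, recalled in §2.

**Theorem A.** Let $n\ge4$. Suppose that $|\mathrm{Ric}|\le K$ on $M^n$ and that $\operatorname{vol}B(x,1)\ge v>0$ for all $x$. If $1<p<4$, or if $n=4$ and $1<p<\infty$, then for all $u\in C_c^\infty(M)$,
$$\|\nabla^2u\|_p+\Big\|\frac{|\nabla u|}{\min(r_h,1)}\Big\|_p\le C(n,K,v,p)\big(\|\Delta u\|_p+\|u\|_p\big).\tag{1}$$

On any complete manifold, $C_c^\infty$ is dense in $\{u\in L^p:\Delta u\in L^p\}$ for the graph norm (Milatovic, appendix to [GP2]). In the setting of Theorem A, this space therefore equals both $W^{2,p}$ and $W_0^{2,p}$.

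**Theorem B.** For every $n\ge4$ there is a Ricci-flat $n$-manifold on which CZ($p$) fails for every $p>2$.

**Theorem C.** Let $n\ge5$ and $p>2$, or $n=4$ and $p>3$. There is an $n$-manifold with bounded Ricci curvature and finite volume on which $W_0^{2,p}\ne W^{2,p}$.

**Theorem D.** (a) For every $n\ge5$ there is an $n$-manifold with bounded Ricci curvature and $\inf_x\operatorname{vol}B(x,1)>0$ on which CZ($p$) fails for all $p\ge8$.

(b) For $n\ge6$ and $p\ge6$, CZ($p$) does not hold with a constant depending only on $n,v,p$, even among Ricci-flat manifolds.

Together with the earlier results, this gives three complete answers.

1. Bounded Ricci curvature implies CZ($p$) if and only if $p\le2$ or $n\le3$.
2. Bounded Ricci curvature and noncollapsing imply CZ($p$) for all $p$ if and only if $n\le4$.
3. For $n\ge5$, bounded Ricci curvature implies $W_0^{2,p}=W^{2,p}$ if and only if $p\le2$.

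We do not determine the optimal upper exponent in Theorem A for $n\ge5$. It lies in $[4,8]$ for $n=5$ and in $[4,6]$ for $n\ge6$. Density on collapsed four-manifolds for $2<p\le3$ also remains open.

### Method

Theorem A adapts the main idea of Jiang's work [Ji] on the first-order Riesz transform on manifolds with ends; see also Carron [Ca]. Jiang uses scale-invariant regularity only on balls remote from a compact core. He controls the other balls by a Riesz potential, which works for $p$ below the volume growth exponent. Above that exponent, the decay and growth rates of harmonic functions decide the matter.

We use this scheme one derivative higher. The core becomes the region where $r_h$ is small, and the remote balls become harmonic charts. The volume growth exponent becomes the codimension $4$ of Cheeger and Naber. Theorem D uses a second-order version of Jiang's obstruction by sublinear harmonic functions.

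## 2. Preliminaries

In §§2–4, $M$ is as in Theorem A. Constants depend only on $n,K,v$ and the exponents involved.

The inequality $\|\phi\|_{2n/(n-2)}\le C(\|\nabla\phi\|_2+\|\phi\|_2)$ holds on $M$ (Varopoulos; see [He, Ch. 3]). If $\phi$ is supported in a small enough ball, Hölder's inequality absorbs the last term. The Dirichlet heat kernel of such a ball is then at most $Ct^{-n/2}e^{-d^2/(5t)}$ for all $t>0$ [Gr, Chs. 14–15]. Integrating in $t$ bounds its Green function.

After multiplying the metric by a large constant and changing $v$, we may therefore assume that

- $|\mathrm{Ric}|\le n-1$, and $vR^n\le\operatorname{vol}B(x,R)\le CR^n$ for $R\le2$;
- the Dirichlet Green function of every ball of radius $2$ satisfies $0\le G(x,y)\le Cd(x,y)^{2-n}$.

As in [CN], $r_h(x)$ is the supremum of the radii $r$ for which there is a harmonic coordinate chart $B_r(0)\subset\mathbb R^n\to M$, centred at $x$, with $\|g_{ij}-\delta_{ij}\|_\infty+r\|\partial g_{ij}\|_\infty\le10^{-3}$.

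We use four known results.

**(F1)** [CY] If $h$ is harmonic on $B(x,R)$ and $R\le1$, then $|\nabla h(x)|\le CR^{-1}\sup_{B(x,R)}|h|$.

**(F2)** [CC1] For $R\le1$ there is $\chi\in C_c^\infty(B(x,2R))$ with $0\le\chi\le1$, $\chi=1$ on $B(x,R)$, and $R|\nabla\chi|+R^2|\Delta\chi|\le C$.

**(F3)** [Ba] For $u\in C_c^\infty(M)$, $\|\nabla u\|_p\le C(\|\Delta u\|_p+\|u\|_p)$.

**(F4)** [CN, §§1, 7] For every $b<4$ and $0<t\le1$, $\operatorname{vol}\{y\in B(x,1):r_h(y)\le t\}\le Ct^b$.

By scaling, (F1) and (F2) hold for all $R$ when $\mathrm{Ric}\ge0$.

Define the $1$-Lipschitz function
$$\rho(x)=\inf_y\big(\min(r_h(y),1)+d(x,y)\big).$$
Translating a chart shows that $r_h(y)\ge r_h(x)/2$ when $d(x,y)\le r_h(x)/4$. Hence
$$\tfrac14\min(r_h,1)\le\rho\le\min(r_h,1).$$

## 3. Proof of Theorem A for $p<4$

We begin with the estimate on remote balls.

**Lemma 1.** For all $1<p<\infty$ and $u\in C_c^\infty(M)$,
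$$\|\nabla^2u\|_p\le C\big(\|\Delta u\|_p+\|\rho^{-1}\nabla u\|_p\big).$$

*Proof.* Put $r=\rho(x)$ and work in a harmonic chart of radius $r/2$ at $x$. There $\Delta=g^{ij}\partial_i\partial_j$, and both $\partial g$ and the Christoffel symbols are $O(1/r)$. Apply the interior $W^{2,p}$ estimate [GT, Thm. 9.11] on $B_{r/8}(0)\subset B_{r/4}(0)$ to $u$ minus its mean. With the Euclidean Poincaré inequality, this gives
$$\int_{B(x,\rho(x)/10)}|\nabla^2u|^p\le C\int_{B(x,\rho(x)/2)}\big(|\Delta u|^p+\rho^{-p}|\nabla u|^p\big).$$

Multiply by $\rho(x)^{-n}$ and integrate in $x$. Since $\rho$ is $1$-Lipschitz, for $\kappa\in\{1/10,1/2\}$ the integral
$$\int_{\{x:\ d(x,y)<\kappa\rho(x)\}}\rho(x)^{-n}\,dx$$
is bounded above and below uniformly in $y$. Fubini's theorem finishes the proof. ∎

It remains to prove a Hardy inequality for $\nabla u$. Deriving such inequalities from the thinness of a set is a familiar idea in Euclidean space; see [KZ].

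**Lemma 2.** If $0<\sigma<a<4$, then
$$\int_{B(x,1)}d(x,y)^{\sigma-n}\rho(y)^{-a}\,dy\le C\rho(x)^{\sigma-a}.$$

*Proof.* We first show that for $R\le1$,
$$\int_{B(x,R)}\rho^{-a}\le CR^n(R+\rho(x))^{-a}.\tag{2}$$
If $R\le\rho(x)/2$, this follows from the Lipschitz property. Otherwise, fix $b\in(a,4)$ and apply (F4) to the metric $R^{-2}g$. This gives
$$\operatorname{vol}\{y\in B(x,R):r_h(y)\le tR\}\le Ct^bR^n\qquad(0<t\le1).$$
Since $\rho\ge\frac14\min(r_h,R)$, summing over dyadic $t$ bounds the integral in (2) by $CR^{n-a}$. This proves (2).

Decomposing into dyadic annuli now bounds the integral in the lemma by
$$C\sum_{j\ge0}2^{-j\sigma}(2^{-j}+\rho(x))^{-a}\le C\rho(x)^{\sigma-a}.\qquad∎$$

For $0<\sigma\le1$, consider the following property: for all $x\in M$, $0<R\le1$ and $h$ harmonic on $B(x,R)$,
$$|\nabla h(x)|\le C\rho(x)^{1-\sigma}R^{\sigma-2}\sup_{B(x,R)}|h|.\tag{H$_\sigma$}$$

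**Proposition 3.** Property (H$_\sigma$) implies (1) for $1<p<4/\sigma$.

*Proof.* Set
$$k(x,y)=\rho(x)^{-\sigma}d(x,y)^{\sigma-n}\,\mathbf 1_{\{d(x,y)<1\}}.$$
Let $p'=p/(p-1)$. The condition $\sigma p<4$ allows us to choose $s$ with
$$\frac{\sigma}{p'}<s<\min\Big(\frac4{p'},\frac{4-\sigma}{p}\Big).$$
Lemma 2, with $a=sp'$ and with $a=\sigma+sp$, gives
$$\int k(x,y)\rho(y)^{-sp'}dy\le C\rho(x)^{-sp'},\qquad\int k(x,y)\rho(x)^{-sp}dx\le C\rho(y)^{-sp}.$$
By Schur's test, $k$ defines a bounded operator on $L^p$.

Let $w\in C_c^\infty(B(o,1/4))$, and let $G$ be the Green function of $B(o,2)$. Then $w=-\int G(\cdot,y)\Delta w(y)\,dy$. For distinct $x,y\in B(o,1/4)$, apply (H$_\sigma$) to $G(\cdot,y)$ on $B(x,d(x,y)/2)$. We obtain $\rho(x)^{-1}|\nabla_xG(x,y)|\le Ck(x,y)$. Therefore
$$\|\rho^{-1}\nabla w\|_p\le C\|\Delta w\|_p.\tag{3}$$

Cover $M$ by balls $B(o_i,1/8)$ whose doubles have bounded overlap, and take the corresponding cutoffs $\chi_i$ from (F2). Apply (3) to $\chi_iu$ and sum the $p$-th powers:
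$$\|\rho^{-1}\nabla u\|_p\le C\big(\|\Delta u\|_p+\|\nabla u\|_p+\|u\|_p\big).$$
Now (F3) and Lemma 1 give (1). ∎

Property (H$_1$) is (F1). This proves Theorem A for $p<4$.

## 4. Proof of Theorem A in dimension four

Let $n=4$. By Proposition 3, it suffices to prove (H$_\sigma$) for every $\sigma\in(0,1)$.

The point is that a nontrivial cone $\mathbb R^4/\Gamma$ with isolated singularity has no harmonic function of degree one. The vanishing of gradients at cone points was used in [DN] to disprove Hessian estimates. Here the vanishing is fast enough to prove them.

Let $v_{-1}(R)$ be the volume of an $R$-ball in hyperbolic $4$-space, and put
$$\Theta_x(R)=\log\frac{\operatorname{vol}B(x,R)}{v_{-1}(R)}.$$
By Bishop–Gromov, $\Theta_x$ is nonincreasing, and $-C\le\Theta_x\le0$ on $(0,1]$. For a bounded harmonic function $h$, write $\omega(R)=\sup_{B(x,R)}|h-h(x)|$.

**Lemma 4.** There is a universal constant $C_0$ with the following property. For each $\eta\in(0,1/4)$ there is $\delta=\delta(\eta,v)\in(0,1)$ such that, if
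$$R\le\delta,\qquad\rho(x)\le\delta R,\qquad\Theta_x(\delta R)-\Theta_x(R/\delta)\le\delta,\tag{4}$$
then every bounded harmonic function on $B(x,R)$ satisfies $\omega(\eta R)\le C_0\eta^2\omega(R)$.

*Proof.* There is a universal $C_1$ such that $|f(\xi)|\le C_1|\xi|^2$ for $|\xi|\le1/2$, whenever $f$ is harmonic on the unit ball of $\mathbb R^4$, $|f|\le1$, $f(0)=0$ and $\nabla f(0)=0$. Put $C_0=2C_1$.

Suppose there are counterexamples $(M_i,x_i,R_i,h_i)$ with $\delta_i\to0$. Normalize so that $h_i(x_i)=0$ and $\sup|h_i|=1$, and rescale the metrics by $R_i^{-2}$. The Ricci curvatures then tend to zero. A subsequence converges to a noncollapsed pointed Gromov–Hausdorff limit $(X,x_\infty)$.

By (4), volume convergence and the volume cone theorem [CC1, CC2], $X$ is a metric cone with vertex $x_\infty$. Its singular set is dilation invariant and has dimension zero [CN], so it is contained in $\{x_\infty\}$. Away from this point, $X$ is Ricci-flat and the metrics converge in $C^{1,\alpha}$ [An, CC2].

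The link of $X$ is thus a closed three-manifold with $\mathrm{Ric}=2g$. It is connected by the splitting theorem. Hence $X=\mathbb R^4/\Gamma$, where $\Gamma\subset O(4)$ acts freely on $S^3$.

The group $\Gamma$ is nontrivial. Otherwise Anderson's $\varepsilon$-regularity theorem ([An]; see [CN, §2]) would give $r_h(x_i)\ge cR_i$ in the original metrics. This would contradict $\rho(x_i)\le\delta_iR_i$.

By (F1), a subsequence of the $h_i$ converges locally uniformly on the unit ball. The limit is continuous, and harmonic away from the vertex. Its lift $f$ to $\mathbb R^4$ is bounded, hence harmonic across $0$. The vector $\nabla f(0)$ is fixed by $\Gamma$, so it vanishes.

It follows that $\limsup_i\sup_{B(x_i,\eta)}|h_i|\le C_1\eta^2$ in the rescaled metrics. This is a contradiction. ∎

We now prove (H$_\sigma$). If $R\le\rho(x)$, it follows from (F1), so assume $R>\rho(x)$. Choose $\eta$ with $C_0\eta^2\le\eta^{2-\sigma}$, and take $\delta$ from Lemma 4. Put $R_j=\eta^jR$, and define $J$ by $\rho(x)\le R_J<\rho(x)/\eta$.

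Condition (4) holds at $R_j$ for all but a bounded number of $j\in\{0,\dots,J-1\}$. For its first two inequalities this is clear. For the third, note that the intervals $[\delta R_j,R_j/\delta]$ with $R_j\le\delta$ lie in $(0,1]$ and have bounded overlap, while the total variation of $\Theta_x$ on $(0,1]$ is at most $C$.

At the exceptional indices we use $\omega(R_{j+1})\le\omega(R_j)$, and at the others Lemma 4. This gives $\omega(R_J)\le C(R_J/R)^{2-\sigma}\omega(R)$. By (F1),
$$|\nabla h(x)|\le C\,\frac{\omega(R_J)}{R_J}\le C\rho(x)^{1-\sigma}R^{\sigma-2}\omega(R).$$
This proves (H$_\sigma$), and Theorem A follows. ∎

## 5. Proof of Theorem B

### Gibbons–Hawking metrics

We recall the construction; see [AKL]. Let $V>0$ be harmonic on an open subset of $\mathbb R^3$, apart from a discrete set of poles $a$ near which $V-\frac1{2|x-a|}$ is harmonic. Suppose the periods of $*dV$ lie in $2\pi\mathbb Z$. Then there is a circle bundle with a connection $\theta$ such that $d\theta=*dV$. The metric
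$$g=V\,dx^2+V^{-1}\theta^2$$
is Ricci-flat, and it extends smoothly when one point is added over each pole. The projection to the base is proper.

The volume measure projects to $2\pi V\,dx$. For a circle-invariant function $u$,
$$\Delta u=V^{-1}\Delta_{\mathbb R^3}u,\qquad|\nabla^2u|\ge\frac{|dV|\,|du|}{2V^2},\tag{5}$$
where $|dV|$ and $|du|$ are measured in the base metric.

To see the inequality, let $Z$ be the Killing field of the action. Differentiating $Zu=0$ gives $\nabla^2u(Z,\cdot)=\frac12dZ^\flat(\nabla u,\cdot)$. Since $Z^\flat=V^{-1}\theta$, in a suitable orthonormal coframe
$$dZ^\flat=V^{-2}|dV|\,(e^0\wedge e^1+e^2\wedge e^3).$$
Now use $|Z|=V^{-1/2}$ and $|\nabla u|=V^{-1/2}|du|$. The same computation applies if $dx^2$ is replaced by any three-dimensional metric, with $*$ taken in that metric.

### The example

For $m\ge1$, let $\Lambda_m=\{\frac1m,\frac2m,\dots,1\}^3$ and $c_m=(4^m,0,0)$. Put
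$$V(x)=1+\frac12\sum_{m\ge1}\sum_{q\in\Lambda_m}\frac1{|x-c_m-m^{-3}q|}.$$
The series converges because $\sum m^34^{-m}<\infty$. The resulting metric is complete because $V\ge1$.

Fix a large $m$, and set $N=m^3$, $y=N(x-c_m)$ and $W=N^{-2}V$. On $\{|y|<4\}$,
$$W=\frac1{2N}\sum_{q\in\Lambda_m}\frac1{|y-q|}+E,$$
where $E$ is harmonic and $0<E\le C$. Here and below, constants are independent of $m$. In particular, $W\ge1/12$ on this ball and $\int_{|y|<4}W\,dy\le C$.

The formulas (5) keep their form with $(y,W)$ in place of $(x,V)$. The measure becomes $2\pi N^{-1}W\,dy$.

Fix $\phi\in C_c^\infty(\{|y|<4\})$ with $\phi=y_1$ on $\{|y|<3\}$, and let $u_m=\phi(y)$. Then
$$\|u_m\|_p^p+\|\Delta u_m\|_p^p\le CN^{-1}.\tag{6}$$

For $q\in\Lambda_m$, the function $H_q=W-\frac1{2N|y-q|}$ is harmonic on $\{|y-q|<\frac1{2m}\}$, and there
$$0<H_q\le C+\frac1N\sum_{q'\ne q}\frac1{|q-q'|}\le C+\frac C{m^3}\sum_{j=1}^mj^2\cdot\frac mj\le C.$$
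So $|dH_q|\le Cm$ on the shell $\{\frac1{2N}<|y-q|<\frac1N\}$. On this shell we thus have $W\asymp1$ and $|dW|\ge N/2-Cm\ge N/4$.

There are $N$ disjoint such shells, each of Euclidean volume $cN^{-3}$. By (5),
$$\|\nabla^2u_m\|_p^p\ge cN^{-1}\cdot N\cdot N^{-3}\cdot N^p=cN^{p-3}.$$
Comparing with (6) and letting $m\to\infty$ shows that CZ($p$) fails for every $p>2$. For $n>4$, take the product with a flat torus. ∎

## 6. Proof of Theorem C

We construct a manifold of finite volume and bounded Ricci curvature, and a nonempty open set $U$, such that
$$\Big|\int_Uu\Big|\le C\|\nabla^2u\|_p\qquad\text{for all }u\in C_c^\infty.\tag{7}$$
This inequality extends to $W_0^{2,p}$ and fails for $u=1\in W^{2,p}$. It persists on products with flat tori, so it suffices to treat $n=4$ and $n=5$. The use of finite-volume ends to obstruct density goes back to Veronelli [Ve].

### Step 1: a potential with accumulating poles

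Write $x=(x_1,x_2,z)$ and $r^2=x_1^2+x_2^2$. Fix a non-integer $\alpha>2$, and put
$$t_k=k^{-1/(\alpha-1)},\qquad a_k=(0,0,t_k),\qquad J=\lfloor\alpha-1\rfloor.$$
Then $t_k-t_{k+1}\asymp t_k^\alpha$. With $P_j$ the Legendre polynomials, define
$$V(x)=\frac12\sum_{k\ge1}\Big(\frac1{|x-a_k|}-\sum_{j=0}^J\frac{t_k^jP_j(z/|x|)}{|x|^{j+1}}\Big).$$

For small $R$, on $\{R/4<|x|<4R\}$ we have
$$V=\frac12\sum_{R/8\le t_k\le8R}\frac1{|x-a_k|}+H_R,\qquad H_R\text{ harmonic},\quad|H_R|\le CR^{-\alpha}.\tag{8}$$
Indeed, a summand with $t_k<R/8$ is $O(t_k^{J+1}R^{-J-2})$ by the Legendre expansion, and $\sum_{t_k<R/8}t_k^{J+1}\le CR^{J+2-\alpha}$. The remaining terms of $H_R$ are controlled by $\sum_{t_k\ge R/8}t_k^j\le CR^{j+1-\alpha}$ for $0\le j\le J$. This also proves that the series converges.

Let $\mathcal C_\delta=\{r<\delta z\}$. Suppose $x\in\mathcal C_{2\delta}$ and $R=|x|$ is small, depending on $\delta$. The poles with $(1+2\delta)z\le t_k\le2z$ then contribute at least $cR^{-\alpha}\log(1/\delta)$ to (8), with $c$ independent of small $\delta$.

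Fix $\delta$ small, and then $R_0\notin\{t_k\}$ small. For $|x|<2R_0$ and small $R$, (8) gives:

- **(i)** $V\ge|x|^{-\alpha}$ on $\mathcal C_{2\delta}$.
- **(ii)** $|\partial^lV|\le C_l|x|^{-\alpha-l}$ outside $\mathcal C_{\delta/2}$, for all $l\ge0$.
- **(iii)** $\int_{R<|x|<2R}|V|\,dx\le CR^{3-\alpha}$.

Let $T=\{z^\alpha<r<2z^\alpha,\ 0<z<z_0\}$ and $L=\log(1/z)$. For small $z_0$ we have $T\subset\mathcal C_\delta$, and
$$V\le Cz^{-\alpha}L,\qquad|dV|\ge cz^{-2\alpha}\qquad\text{on }T.\tag{9}$$
To check this, use (8) with $R=z$. The poles have spacing comparable to $z^\alpha$, so the first bound is a harmonic sum. For the second, each pole in (8) contributes positively to $-\partial_rV$. The nearest one contributes at least $cz^{-2\alpha}$, whereas $|dH_R|\le Cz^{-\alpha-1}$.

The flux of $*dV$ through a small sphere around $a_k$ is $-2\pi$. Its flux through $\{|x|=R_0\}$ is $2\pi\,\#\{k:t_k>R_0\}$. So there is a circle bundle with $d\theta=*dV$ over $\{0<|x|<2R_0\}\setminus\{a_k\}$.

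Restrict it to $|x|\le R_0$, add a point over each pole, and cap the boundary with the associated disc bundle over $S^2$. This gives a smooth four-manifold $M$ with one end, corresponding to $x\to0$.

Finally, let $\chi:\mathbb R^3\setminus\{0\}\to[0,1]$ be smooth, homogeneous of degree zero, equal to $1$ on $\mathcal C_\delta$ and supported in $\mathcal C_{2\delta}$. Put
$$W=\chi V+(1-\chi)|x|^{-\alpha}\ \ge\ |x|^{-\alpha}.$$

### Step 2: dimension four

Given $p>3$, choose $2<\alpha<\min(3,p-1)$. On the end put
$$g=W\,dx^2+W^{-1}\theta^2,$$
and extend $g$ smoothly over the cap. It is complete because $\alpha>2$. It has finite volume by (iii), because $\alpha<3$. It is Ricci-flat over $\mathcal C_\delta$.

Outside $\mathcal C_{\delta/2}$, where $|x|\asymp R$, set $x=R\tilde x$, $\tilde W=R^\alpha W$ and $\tilde\theta=R^{\alpha-1}\theta$. Then
$$g=R^{2-\alpha}\big(\tilde W\,d\tilde x^2+\tilde W^{-1}\tilde\theta^2\big),\qquad d\tilde\theta=*_{\tilde x}\,d(R^\alpha V).\tag{10}$$
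By (i) and (ii), the quantities $\tilde W^{\pm1}$ and $d\tilde\theta$ are bounded, with all their $\tilde x$-derivatives, uniformly in $R$. By the structure equations, the metric in parentheses has uniformly bounded curvature. Hence $|\mathrm{Rm}_g|\le CR^{\alpha-2}$ in this region, and $\mathrm{Ric}_g$ is bounded on $M$.

Let $U$ be the preimage of $T\cap\{z>z_0/2\}$. Averaging $u$ over the circle action preserves $\int_Uu$ and does not increase the $L^p$ norm of the Hessian over $T$. So in proving (7) we may assume $u$ is invariant over $T$.

For $\xi\in\mathbb R^2$ with $1<|\xi|<2$, put $f_\xi(z)=u(z^\alpha\xi,z)$. Then $|f_\xi'|\le C|du|$ and $dx=z^{2\alpha}d\xi\,dz$. By (5) and (9),
$$\|\nabla^2u\|_p^p\ge c\int_T|dV|^pV^{1-2p}|du|^p\,dx\ge c\iint z^\alpha L^{1-2p}|f_\xi'(z)|^p\,dz\,d\xi.\tag{11}$$

Since $u$ has compact support, $f_\xi$ vanishes near $z=0$. Since $\alpha<p-1$, the function $(z^\alpha L^{1-2p})^{-1/(p-1)}$ is integrable on $(0,z_0)$. Hölder's inequality now gives $\int\sup_z|f_\xi|^p\,d\xi\le C\|\nabla^2u\|_p^p$, which implies (7).

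### Step 3: dimension five

Given $p>2$, choose a non-integer $\alpha>2$ with $\alpha<(\alpha-1)(p-1)$. Put $\lambda=\alpha-2$ and
$$\varphi=-\lambda\log(|x|+\chi z),\qquad e^{2\nu}=\chi\Big(\frac{|x|+z}{2|x|}\Big)^{3\lambda^2}+1-\chi,$$
$$\gamma=dx^2+(e^{2\nu}-1)(dr^2+dz^2),\qquad g'=W\gamma+W^{-1}\theta^2.$$
On the end of $M\times S^1$, with $s$ the circle coordinate, define
$$g_5=e^{-\varphi}g'+e^{2\varphi}ds^2,$$
and extend it smoothly over the remaining compact part.

*Smoothness.* Near the positive axis, $e^{2\nu}-1$ is $r^2$ times a smooth function. So $\gamma$ is smooth, and it is uniformly equivalent to $dx^2$. Near a pole, use the standard coordinates $w\in\mathbb C^2$, with $x_1+ix_2=2w_1w_2$ and $z-t_k=|w_1|^2-|w_2|^2$. Then $|w|^2V$ is smooth, and
$$r^2(dr^2+dz^2)=4|w|^2\big(|w_2|^2(d|w_1|^2)^2+|w_1|^2(d|w_2|^2)^2\big).$$
Thus $g'$ differs from the Gibbons–Hawking metric by a smooth tensor vanishing at $w=0$.

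*Ricci-flatness over $\mathcal C_\delta$.* There $\gamma=e^{2\nu}(dr^2+dz^2)+r^2d\phi^2$ has the form of Weyl's static ansatz. For an axisymmetric function $f$, the form $*df$ is the same for $\gamma$ as for $dx^2$. So $d\theta=*_\gamma dV$, and $\varphi$ is harmonic for both $\gamma$ and $g'$.

The nonzero Ricci components of $\gamma$ are
$$R_{rr}=-\nu_{rr}-\nu_{zz}+\frac{\nu_r}r,\qquad R_{zz}=-\nu_{rr}-\nu_{zz}-\frac{\nu_r}r,\qquad R_{rz}=\frac{\nu_z}r.$$
Substituting $\nu=\frac32\lambda^2\log\frac{|x|+z}{2|x|}$ gives $\mathrm{Ric}_\gamma=\frac32d\varphi^2$.

Next we use the standard Killing reduction formulas (see [Ge]). They show that, when $d\theta=*_\gamma dV$, the Ricci tensor of $V\gamma+V^{-1}\theta^2$ is the pullback of $\mathrm{Ric}_\gamma$. Indeed, the vertical and mixed components vanish because $V$ is harmonic and the twist form $\pm d(V^{-1})$ is closed. In the horizontal components, the contributions of $|Z|^2=V^{-1}$ and of the twist cancel. So $\mathrm{Ric}_{g'}=\frac32d\varphi^2$.

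For $\hat g=e^{-\varphi}g'$, the conformal change formulas now give
$$\mathrm{Ric}_{\hat g}=\nabla_{g'}^2\varphi+2\,d\varphi^2-\tfrac12|d\varphi|_{g'}^2\,g'=e^{-\varphi}\nabla_{\hat g}^2e^\varphi,\qquad\Delta_{\hat g}e^\varphi=0.$$
These are the Ricci-flat equations for the warped product $g_5$.

*Global geometry.* Outside $\mathcal C_{\delta/2}$, use the substitution (10) together with $\tilde s=R^{-\lambda}s$. All powers of $R$ cancel, so the curvature is bounded there. The metric is complete because $g_5\ge c|x|^{-2}dx^2$. By (iii), the volume over $\{R<|x|<2R\}$ is at most $CR^{\lambda+3-\alpha}=CR$. So the total volume is finite.

*Proof of (7).* Let $U$ again be the preimage of $T\cap\{z>z_0/2\}$, and average $u$ over both circles. The slices $\{s=\text{const}\}$ are totally geodesic. By (5) for $g'$ and the conformal change formula for the Hessian, over $T$ we have
$$|\nabla^2u|_{g_5}\ge e^\varphi\Big(c\,\frac{|dV|}{V^2}-\frac C{zV}\Big)|du|\ge c'e^\varphi\,\frac{|dV|\,|du|}{V^2}.$$
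The last step uses (9), after decreasing $z_0$.

The volume density is comparable to $e^{-\varphi}V$, and $e^\varphi\asymp z^{-\lambda}$ on $T$. So (11) holds with $z^\alpha$ replaced by $z^{\alpha-\lambda(p-1)}$ in its last integral. By the choice of $\alpha$, we have $\alpha-\lambda(p-1)<p-1$. Hölder's inequality gives (7) as before. ∎

## 7. Proof of Theorem D

**Lemma 5.** Let $X^m$ have $\mathrm{Ric}\ge0$. Suppose $h$ is harmonic, $\nabla^2h(o)\ne0$, and $|h|\le C(1+d(o,\cdot))^\tau$ with $\tau\ge0$. If $p(2-\tau)\ge m$, there are $u_J\in C_c^\infty(X)$, independent of $p$, with $\|\Delta u_J\|_p\to0$ and $\inf_J\|\nabla^2u_J\|_p>0$.

*Proof.* Let $\chi_j$ be the cutoff of (F2) for $B(o,4^j)$, and put $u_J=J^{-1}\sum_{j=1}^J\chi_jh$. Then $u_J=h$ on $B(o,4)$. The functions $\Delta(\chi_jh)$ have disjoint supports, and they are $O(4^{j(\tau-2)})$ by (F1) and (F2). Hence
$$\|\Delta u_J\|_p^p\le CJ^{-p}\sum_{j=1}^J4^{j(m-p(2-\tau))}\le CJ^{1-p}.\qquad∎$$

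Written in terms of $g$, the inequality CZ($p$) for $\varepsilon^2g$ reads $\|\nabla^2u\|_p\le C(\|\Delta u\|_p+\varepsilon^2\|u\|_p)$. So if $\varepsilon_J\to0$ fast enough, the functions $u_J$ force the CZ($p$) constants of $(X,\varepsilon_J^2g)$ to tend to infinity.

If $X$ is Ricci-flat with Euclidean volume growth, these rescalings are Ricci-flat, and they are uniformly noncollapsed by Bishop–Gromov. Products with a fixed flat torus raise the dimension.

**Proof of (b).** Y. Li [Li] constructed a complete Ricci-flat Kähler metric on $\mathbb C^3$ with Euclidean volume growth, for which $f=z_1^2+z_2^2+z_3^2$ grows at most linearly [Li, §5]. The function $h=\operatorname{Re}f$ is harmonic. It is nonconstant and has a critical point, so $\nabla^2h\not\equiv0$. Apply Lemma 5 with $m=6$ and $\tau=1$. ∎

**Proof of (a).** Böhm [Bö] constructed a complete Ricci-flat metric
$$dt^2+a(t)^2g_{S^2}+b(t)^2g_{S^2}$$
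on $X=\mathbb R^3\times S^2$, with $a(0)=0<b(0)$ and $a/t,\,b/t\to3^{-1/2}$ as $t\to\infty$.

Let $Y$ be a first spherical harmonic on the second sphere. Let $F$ be the regular solution of
$$(a^2b^2F')'=2a^2F,\qquad F(0)=1.$$
Then $h=F(t)Y$ is harmonic. It is nonconstant and has a critical point on $\{t=0\}$, so $\nabla^2h\not\equiv0$.

The nonnegative function $y=9a^2b^2F'/(t^3F)$ satisfies
$$ty'=6+o(1)-3y-(1+o(1))y^2,\qquad tF'/F=(1+o(1))y.$$
Therefore $\limsup_{t\to\infty}tF'/F\le(\sqrt{33}-3)/2<11/8$. Lemma 5 applies with $m=5$, $\tau=11/8$ and all $p\ge8$.

It remains to put the rescaled examples into one manifold. The Einstein equations include $(aa'b^2)'=b^2$ and $(bb'a^2)'=a^2$. They imply $a',b'\to3^{-1/2}$, and then $ta'',tb''\to0$. So, with $t$ now the rescaled radial coordinate, the metrics $\varepsilon_J^2g$ converge in $C^2$ to the cone metric on $\{1\le t\le4\}$. We may assume that $u_J$ is supported in $\{t<1\}$.

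Use a fixed cutoff on $2\le t\le3$ to change both warping functions to the constant $1$, and double along $\{t=5\}$. Join the resulting closed manifolds in an infinite chain, by identical connected sums in their product regions.

The chain is complete, has bounded Ricci curvature, and has a uniform lower bound on the volumes of unit balls. The functions $u_J$ violate CZ($p$) on it for every $p\ge8$. For $n>5$, take the product with a flat torus. ∎
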